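\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{conj}{Conjecture}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\sign}{sign}

\begin{document}

\title{A note on vertex sums and Kalai's $3^d$ Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Chambers and Portnoy, and independently Sanyal and Winter, showed that a $d$-dimensional convex polytope which is symmetric about the $d$ coordinate hyperplanes has at least $3^d$ faces. We give a simpler proof: add up the vertices of each face, and check that the sums take all $3^d$ sign patterns.
\end{abstract}
\maketitle

Let $C \subset \mathbb{R}^d$ be a convex polytope with nonempty interior such that $C = -C$, and let $V$ be its set of vertices. Thus $V$ is finite, $C$ is the convex hull of $V$, and the origin is an interior point of $C$. Faces are counted as follows.

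\begin{defn}
A \emph{face} of $C$ is either $C$ itself or a nonempty set of the form $\{x \in C : a \cdot x = 1\}$, where $a \in \mathbb{R}^d$ satisfies $a \cdot v \le 1$ for all $v \in V$.
\end{defn}

The cube has $3^d$ faces, and Kalai \cite{kalai} proposed that this is the minimum.

\begin{conj}[Kalai]
\label{conj:kalai}
Every such polytope $C$ has at least $3^d$ faces.
\end{conj}

Stanley \cite{stanley} settled the case of simplicial polytopes, and Sanyal, Werner and Ziegler \cite{SWZ} the case $d \le 4$. Proofs for $d = 5$ have recently been given by Kitamura (see the account in \cite{BP}) and by De Loera et al.\ \cite{five}. For general $C$, Bondarenko and Poliakova \cite{BP} obtain more than $2.01^d$ faces.

Our subject is the following theorem of Chambers and Portnoy \cite{CP} and of Sanyal and Winter \cite{SW}.

\begin{thm}
\label{thm:main}
Let $\mathcal{B}$ be an orthogonal basis of $\mathbb{R}^d$. If $C$ is invariant under reflection in the hyperplane $b^{\perp}$ for every $b \in \mathcal{B}$, then $C$ has at least $3^d$ faces.
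\end{thm}

Chambers and Portnoy attach to each coordinate cone a face of least dimension whose relative interior meets the relative interior of the cone. They tell these faces apart by a connectedness argument which confines their relative interiors to certain open regions. Sanyal and Winter give two proofs. One maximizes a sum of logarithms on each cone and studies the normal cones at the maximizers; the other is an induction using complements in the face lattice. Sanyal \cite{sanyal} has since proved versions for abstract lattices, by Euler characteristics and by complements.

The proof below works only with the finitely many inequalities $a \cdot v \le 1$, and needs no relative interiors, topology, calculus or induction. Two of its ingredients have precedents. Choosing an extremal inequality and pushing it along a coordinate direction is a polar counterpart of the minimal face and the ray in \cite{CP}, and the sign constraint drawn from \eqref{eq:mirror} is the computation behind \cite[Proposition 8]{SW}. The simplification comes from reading the cone off the face by a formula, the sum of its vertices, so that no two faces need to be compared. The statement of Lemma~\ref{lem:signs} is implicit in \cite{CP} and appears in terms of orbits in \cite[Theorem 2.1]{sanyal}; only its proof is claimed as new.

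From now on $C$ is as in Theorem~\ref{thm:main}. We normalize $\mathcal{B}$ and take it as the standard basis $e_1, \dots, e_d$. The reflection $R_i$ which negates the $i$th coordinate then permutes $V$.

\begin{defn}
The \emph{vertex sum} of a face $\tau$ is $s(\tau) = \sum_{v \in V \cap \tau} v$. For $x \in \mathbb{R}^d$, we write $\sign(x) \in \{-1,0,1\}^d$ for the vector of signs of the coordinates of $x$.
\end{defn}

\begin{lem}
\label{lem:signs}
For every $\sigma \in \{-1,0,1\}^d$ there is a face $\tau$ of $C$ with $\sign(s(\tau)) = \sigma$.
\end{lem}

\begin{proof}
Since $s(C) = 0$, we may assume $\sigma \neq 0$. Consider the vectors $a$ with $\sign(a) = \sigma$ and $a \cdot v \le 1$ for all $v \in V$; a small positive multiple of $\sigma$ is one. Choose such an $a$ for which
$$ T = \{ v \in V : a \cdot v = 1 \} $$
has the most elements, and put $s = \sum_{v \in T} v$. Fix $i$. For each $v \in T$, the mirror image $R_i v$ is a vertex, so
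\begin{equation}
\label{eq:mirror}
1 \ \ge\ a \cdot R_i v \ =\ 1 - 2 a_i v_i .
\end{equation}

If $\sigma_i = 0$, then \eqref{eq:mirror} shows that $R_i$ permutes $T$, so $s_i = 0$.

If $\sigma_i \neq 0$, then \eqref{eq:mirror} shows that $\sigma_i v_i \ge 0$ for all $v \in T$. Suppose that $v_i = 0$ for all $v \in T$. Then we can move $a_i$ away from $0$ without changing $\sign(a)$ or losing any of the equalities $a \cdot v = 1$. As some vertex $w$ has $\sigma_i w_i > 0$, a new equality eventually appears, and stopping at the first one contradicts the choice of $a$. Hence $\sigma_i s_i > 0$.

Thus $\sign(s) = \sigma$. In particular $T$ is nonempty, and $s$ is the vertex sum of the face $\tau = \{x \in C : a \cdot x = 1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:signs}, the map $\tau \mapsto \sign(s(\tau))$ takes the set of faces of $C$ onto $\{-1,0,1\}^d$, which has $3^d$ elements.
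\end{proof}

\begin{rem}
Sanyal and Winter prove the bound more generally for \emph{proper locally anti-blocking} polytopes: those which contain the origin in their interior and are mapped into themselves by each projection $P_i x = x - x_i e_i$. The same argument covers these. For $\sigma \neq 0$, choose $a$ as above and replace \eqref{eq:mirror} by $1 \ge a \cdot P_i v = 1 - a_i v_i$. The case $\sigma_i \neq 0$ goes through unchanged, so we get a face $\tau \neq C$ with $\sigma_i s(\tau)_i > 0$ whenever $\sigma_i \neq 0$. If $\sigma_i = 0$ then $P_i(\tau) \subset \tau$, whereas if $\sigma_i \neq 0$ then $P_i$ moves a vertex with $v_i \neq 0$ out of $\tau$. So $\tau$ determines $\sigma$, and together with $C$ this gives $3^d$ faces. The cases of equality, which we do not consider, are classified in \cite{SW}.
\end{rem}

\end{document}
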